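\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}

\def\Z{\mathbb Z}
\def\G{\mathcal G}
\def\cO{\mathcal O}
\def\Id{{\rm Id}_\beta}
\def\bSS{{\bf SS}_\beta}

\title{Double Grothendieck polynomials of classical types\\
from one identity in the Weyl group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Kirillov and Naruse on double
Grothendieck polynomials of types $B$, $C$ and $D$. The product which defines
these polynomials is read off from one identity between signed permutations.
This shows that each polynomial is the restriction of a Schubert class to a
single fixed point of a larger flag variety. Supersymmetry, the divided
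difference equations and the product expansion follow for the three types
together, without any Yang--Baxter calculation.
\end{abstract}

\section{Introduction}

Let $G$ be a complex semisimple group with Borel subgroup $B$, maximal torus
$T\subset B$ and Weyl group $W$. The cohomology of $G/B$ has a basis of
Schubert classes indexed by $w\in W$. Since the work of I.~N.~Bernstein,
I.~M.~Gelfand and S.~I.~Gelfand \cite{BGG} and of M.~Demazure \cite{D}, one
computes with these classes through polynomial representatives, and one would
like to single out a good family of them. In type $A$ such a family was found by
A.~Lascoux and M.-P.~Sch\"utzenberger \cite{LS}. With the numbering of
\cite{FK2,KN}, their polynomials
\begin{enumerate}
\item[(0)] are homogeneous of degree $\ell(w)$, with value $1$ for $w=e$,
\item[(1)] are compatible with divided differences,
\item[(2)] have the same structure constants as the Schubert classes,
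\item[(3)] have nonnegative integer coefficients,
\item[$(4_s)$] do not depend on the rank.
\end{enumerate}

S.~Fomin and R.~Stanley \cite{FS} wrote the generating function of this family
as a product in the nilCoxeter algebra. Fomin and A.~N.~Kirillov carried the
method over to $K$-theory \cite{FK1} and to type $B$ \cite{FK2}. Stable Schubert
polynomials of types $B,C,D$ are due to S.~Billey and M.~Haiman \cite{BH}, and
their double versions to T.~Ikeda, L.~Mihalcea and H.~Naruse \cite{IMN}. In
equivariant $K$-theory, Ikeda and Naruse \cite{IN} treated the maximal isotropic
Grassmannians. For the full flag varieties, Kirillov and Naruse \cite{KN}
(see also \cite{Ki}) defined polynomials $\G_w$ by a product
$$
A(\bar b)^{-1}\,F(x_1)F(x_2)\cdots\,A(a)=\sum_w \G_w(a,b;x)\,u_w
$$
in the IdCoxeter algebra. Their main theorem \cite[Theorem 1]{KN} gives the
$K$-theoretic double versions of (0)--$(4_s)$. Part (2) rests on the
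identification of $\G_w$ with a Schubert class \cite[Theorem 2]{KN}.

The proof in \cite{KN} starts from the Yang--Baxter relations and deduces
$F(x)F(y)=F(y)F(x)$ by an induction and a calculation for each type. The divided
differences of the product are then found case by case, using the type $A$
theory of \cite{FK1}. Finally the polynomials are mapped to a
Goresky--Kottwitz--MacPherson ring and compared with a recurrence for Schubert
classes taken from \cite{KK,LSS}. The later papers known to us, such as
\cite{T,M}, quote the theorem from \cite{KN}.

Here we prove both theorems by using the recurrence first, after which the
calculations are not needed. The recurrence attaches a product to any word in
the simple reflections, and the product depends only on the group element which
the word represents. We apply this to the two sides of
$$
c\,v=\tau_{n+j_1}\cdots\tau_{n+j_m}\,\sigma\,c .
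$$
This identity says that a signed permutation $v$, moved $n$ places to the right
by a shift $c$, consists of sign changes $\tau_k$ and an ordinary permutation
$\sigma$. When the $n$ new torus parameters are set to zero, $c$ contributes
$A$, each $\tau_k$ contributes one $F$, and $\sigma$ contributes $1$. From
geometry we quote only two standard facts about an arbitrary $G/B$, stated in
Section 3. No result of \cite{KN}, \cite{IN} or of the type $A$ theory enters
the proof of the two theorems.

Several ingredients are known. For reduced words, Lemma \ref{lem:word} is the
restriction formula of W.~Graham \cite{Gr} and M.~Willems \cite{W}, whose
cohomological form is in \cite{AJS,Bi}; see \cite{GK} for its formulation as
multiplicativity. The closest precedent for our method is in type $A$.
A.~Buch and R.~Rim\'anyi \cite{BR} recovered the pipe dream formula and the
supersymmetry of stable Grothendieck polynomials from a formula for
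specializations. N.~Fan and P.~Guo \cite{FG} then proved that formula from
divided differences alone. Section 5.2 follows their idea, and the shift of $v$
is the usual stabilization $1^n\times v$. Our contribution is the proof of
Theorem \ref{thm:loc}, which obtains the Kirillov--Naruse product directly from
the identity above.

\subsection{Organization}
Section 2 fixes notation, and Section 3 writes restrictions of Schubert classes
as products. Section 4 defines the polynomials and states the main theorem.
Section 5 contains the identification with Schubert classes and its
consequences.

\section{Definitions and Notations}

We fix a type $X=B,C$ or $D$ and omit it from the notation. All ranks are at
least $2$. The Weyl group $W_n$ consists of the signed permutations
$v=[v(1),\ldots,v(n)]$, with an even number of negative entries in type $D$.
Its simple reflections are the transpositions $s_1,\ldots,s_{n-1}$, together
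with $s_0=[-1,2,3,\ldots]$ in types $B,C$ and $s_{\hat1}=[-2,-1,3,\ldots]$ in
type $D$. Put $W=\bigcup_n W_n$. A condition $i\ge1$ or $i\ge n$ always
excludes $i=\hat1$.

Let $\beta$ be an indeterminate, and write
$$
x\oplus y=x+y+\beta xy,\qquad \bar x=\frac{-x}{1+\beta x},\qquad
x\ominus y=x\oplus\bar y .
$$
An element $x$ of a commutative $\Z[\beta]$-algebra is called a {\it label} if
$1+\beta x$ is invertible. Labels form a group under $\oplus$. We regard
indeterminates as labels by adjoining the necessary inverses. The group $W_N$
acts from the right on sequences $p=(p_1,\ldots,p_N)$ of labels by
$$
(pv)_j=p_{v(j)},\qquad\text{where } p_{-j}=\bar p_j .
$$
To the simple roots we attach
$$
\gamma_i(p)=p_{i+1}\ominus p_i\ \ (i\ge1),\qquad
\gamma_0(p)=\begin{cases}p_1&(B)\\ p_1\oplus p_1&(C),\end{cases}\qquad
\gamma_{\hat1}(p)=p_1\oplus p_2 .
$$

\begin{defn}
The IdCoxeter algebra $\Id(W)$ is generated over $\Z[\beta]$ by elements $u_i$,
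one for each $s_i$, subject to $u_i^2=\beta u_i$ and the braid relations of $W$.
\end{defn}

The products $u_w$ along reduced words form a basis. We have
$u_wu_i=u_{ws_i}$ if $ws_i>w$, and $u_wu_i=\beta u_w$ otherwise. Therefore
\begin{equation}\label{eq:mult}
\Big(\sum_w f_wu_w\Big)u_i=\sum_{w:\ ws_i<w}(f_{ws_i}+\beta f_w)\,u_w .
\end{equation}
The elements $h_i(x)=1+xu_i$ satisfy $h_i(x)h_i(y)=h_i(x\oplus y)$, so
$h_i(x)^{-1}=h_i(\bar x)$. Setting $u_i=0$ for all $i\ge n$ respects the
relations and defines a homomorphism
$$
\rho_n:\Id(W)\to\Id(W_n).
$$
It fixes $u_w$ for $w\in W_n$ and kills every other $u_w$.

\begin{defn}
A symmetric polynomial $f\in\Z[\beta][x_1,\ldots,x_m]$ is
{\it $\beta$-supersymmetric} if $f(y,\bar y,x_3,\ldots,x_m)$ does not depend on
$y$. The inverse limit of the rings of such polynomials, under $x_m\mapsto0$, is
denoted by $\bSS(x)$.
\end{defn}

\begin{defn}
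Let $a=(a_1,a_2,\ldots)$ and $b=(b_1,b_2,\ldots)$. For $f(a,b;x)$ symmetric in
$x$, put
$$
s_i^{(a)}f=\begin{cases}
f(as_i,b;x)&i\ge1\\ f(as_0,b;a_1,x)&i=0\\ f(as_{\hat1},b;a_1,a_2,x)&i=\hat1,
\end{cases}
\qquad
\pi_i^{(a)}f=\frac{s_i^{(a)}f-f}{\gamma_i(a)}-\beta f .
$$
Exchanging the roles of $a$ and $b$ defines $s_i^{(b)}$ and $\pi_i^{(b)}$.
\end{defn}

These are the operators of \cite{KN}, which are written there in terms of
$\alpha_i(a)=\overline{\gamma_i(a)}$.

\section{Basic Properties}

Let $G$ be $SO_{2N+1}$, $Sp_{2N}$ or $SO_{2N}$. Take the basis
$\epsilon_1,\ldots,\epsilon_N$ of characters of $T$ in which the simple roots
are $\alpha_i=\epsilon_{i+1}-\epsilon_i$ and, respectively,
$\alpha_0=\epsilon_1$, $\alpha_0=2\epsilon_1$ or
$\alpha_{\hat1}=\epsilon_1+\epsilon_2$. Let $\cO^w\in K_T(G/B)$ be the class of
the structure sheaf of the opposite Schubert variety $\overline{B_-wB/B}$, and
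let $f|_v$ be the restriction of a class $f$ to the fixed point $vB$. We use the
following facts, which hold for every semisimple group (\cite{D}, \cite[\S4]{KK}).
\begin{itemize}
\item[(K1)] The classes $\cO^w$ $(w\in W_N)$ are a basis of $K_T(G/B)$ over
$K_T(pt)=\Z[e^{\pm\epsilon_1},\ldots,e^{\pm\epsilon_N}]$.
\item[(K2)] Let $D_i$ be push-forward followed by pull-back along the
$\mathbb P^1$-bundle $G/B\to G/P_i$, where $P_i$ is the minimal parabolic
subgroup of $s_i$. Then $D_i\cO^w=\cO^{ws_i}$ if $ws_i<w$, and
$D_i\cO^w=\cO^w$ otherwise.
\end{itemize}

To bring in $\beta$, embed $K_T(pt)$ in
$\Lambda_N=\Z[\beta][t_1,\bar t_1,\ldots,t_N,\bar t_N]$ by
$e^{-\epsilon_j}=1+\beta t_j$. Then $e^{-v\alpha_i}=1+\beta\gamma_i(tv)$. Put
$$
\xi^w(v)=(-\beta)^{-\ell(w)}\,\cO^w|_v\in\Lambda_N[\beta^{-1}].
$$
At $\beta=-1$ we get back $K_T(pt)$ and $\cO^w|_v$.

\begin{lem}\label{lem:word}
For every word $v=s_{i_1}\cdots s_{i_r}$ in $W_N$, reduced or not,
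$$
\sum_{w\in W_N}\xi^w(v)\,u_w
=\prod_{k=1}^r h_{i_k}\big(\gamma_{i_k}(t\,s_{i_1}\cdots s_{i_{k-1}})\big).
$$
\end{lem}

\begin{proof}
For $r=0$ this says $\cO^w|_e=\delta_{w,e}$, which holds because the only
opposite Schubert variety containing $eB$ is $G/B$. The fibre of
$G/B\to G/P_i$ through $vB$ has fixed points $vB$ and $vs_iB$, with tangent
weights $-v\alpha_i$ and $v\alpha_i$. The fixed point formula on $\mathbb P^1$
gives
$$
(D_if)|_v=\frac{f|_{vs_i}-e^{-v\alpha_i}f|_v}{1-e^{-v\alpha_i}} .
$$
Take $f=\cO^w$ and use (K2). If $ws_i>w$ we get $\xi^w(vs_i)=\xi^w(v)$. If
$ws_i<w$ we get
$$
\xi^w(vs_i)=\xi^w(v)+\gamma_i(tv)\big(\xi^{ws_i}(v)+\beta\xi^w(v)\big).
$$
By (\ref{eq:mult}), replacing $v$ with $vs_i$ thus multiplies
$\sum_w\xi^w(v)u_w$ on the right by $h_i(\gamma_i(tv))$.
\end{proof}

In particular $\xi^w(v)$ lies in $\Lambda_N$ and does not change when $N$ grows.
So we may substitute any labels $p$ for $t$. Let $R(p,v)$ denote the resulting
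value of $\sum_w\xi^w(v)u_w$. Concatenation of words gives
\begin{equation}\label{eq:cocycle}
R(p,vv')=R(p,v)\,R(pv,v'),\qquad R(p,s_i)=h_i(\gamma_i(p)).
\end{equation}
The truncation $R_n=\rho_nR$ obeys the same rules, except that $R_n(p,s_i)=1$
for $i\ge n$.

\section{Main results}

For a given $n$, consider the following products in $\Id(W_n)$:
\begin{align*}
A(a)&=\prod_{j=1}^{n-1}h_{n-1}(a_j)h_{n-2}(a_j)\cdots h_j(a_j),\\
F(x)&=\begin{cases}
h_{n-1}(x)\cdots h_1(x)\,h_0(x)\,h_1(x)\cdots h_{n-1}(x)&(B)\\
h_{n-1}(x)\cdots h_1(x)\,h_0(x)^2\,h_1(x)\cdots h_{n-1}(x)&(C)\\
h_{n-1}(x)\cdots h_2(x)\,h_1(x)h_{\hat1}(x)\,h_2(x)\cdots h_{n-1}(x)&(D).
\end{cases}
\end{align*}

\begin{defn}[Kirillov--Naruse \cite{KN}]
The double Grothendieck polynomials are the coefficients of
\begin{align*}
G_n(a,b;x_1,\ldots,x_m)&=A(\bar b)^{-1}F(x_1)\cdots F(x_m)A(a)\\
&=\sum_{w\in W_n}\G_w(a,b;x_1,\ldots,x_m)\,u_w .
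\end{align*}
As $F(0)=1$, they have a limit for $m\to\infty$, denoted by $\G_w=\G_w(a,b;x)$.
\end{defn}

\begin{thm}[{\cite[Theorem 1]{KN}}]\label{thm:main}
In each of the types $B,C,D$, we have
$\G_w\in\bSS(x)[a_1,\ldots,a_{n-1},b_1,\ldots,b_{n-1}]$ for $w\in W_n$, and the
following properties hold.
\begin{enumerate}
\item[$(0)$] $\G_e=1$, and $\G_w$ is homogeneous of degree $\ell(w)$, where
$\deg a_i=\deg b_i=\deg x_i=1$ and $\deg\beta=-1$.
\item[$(1)$] For every simple reflection $s_i$,
$$
\pi_i^{(a)}\G_w=\begin{cases}\G_{ws_i}&ws_i<w\\-\beta\G_w&ws_i>w,\end{cases}
\qquad
\pi_i^{(b)}\G_w=\begin{cases}\G_{s_iw}&s_iw<w\\-\beta\G_w&s_iw>w.\end{cases}
$$
\item[$(2)$] For $v,v'\in W$ there is a unique expansion
$$
\G_v\,\G_{v'}=\sum_{w\in W}c_{v,v'}^w\,\G_w,\qquad
c_{v,v'}^w\in\Z[\beta][b,\bar b],
$$
with finitely many nonzero terms of each length $\ell(w)$. If $v,v',w\in W_N$,
then at $\beta=-1$, $b_j=1-e^{\epsilon_j}$ the element $c_{v,v'}^w$ is the
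coefficient of $\cO^w$ in $\cO^v\cO^{v'}\in K_T(G/B)$.
\item[$(3)$] The coefficient in $\G_w$ of each monomial in $a,b,x$ lies in
$\Z_{\ge0}[\beta]$.
\item[$(4_s)$] $\G_w$ does not depend on the choice of $n$ with $w\in W_n$.
\end{enumerate}
\end{thm}

The sum in (2) is read as a power series in $a,b,x$. By the {\it order} of such
a series we mean its lowest degree in these variables, with $\beta$ not counted.
By (0), $\G_w$ has order at least $\ell(w)$, so the sum converges.

\begin{proof}
The factor $A(\bar b)^{-1}$ is $A(b)$ written backwards. Hence $G_n$ is a
product of factors $1+yu_i$, where $y$ is one of
$a_1,\ldots,a_{n-1},b_1,\ldots,b_{n-1},x_1,\ldots,x_m$. A product of $k$
generators equals $\beta^{k-\ell(w)}u_w$ for some $w$, with $w=e$ only when
$k=0$. This gives (0) and (3). The equality $\rho_nG_{n+1}=G_n$ gives $(4_s)$.
Supersymmetry and (1) are Proposition \ref{prop:dd} below, and (2) is
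Proposition \ref{prop:lr}.
\end{proof}

\section{Identification with Schubert classes}

\subsection{The localization formula}

Let $J(v)$ be the set of absolute values of the negative entries of $v$.

\begin{thm}\label{thm:loc}
Let $N\ge n$ and $v\in W_N$, and list $J(v)=\{j_1,\ldots,j_m\}$ in any order.
For every sequence $p$ of $N$ labels,
$$
R_n(p,v)=A(p)^{-1}F(p_{j_1})\cdots F(p_{j_m})A(pv).
$$
In particular, with $t_j=\bar b_j$, we have for all $w,v\in W$
\begin{equation}\label{eq:loc}
\G_w(\bar bv,\,b;\,\bar b_{j_1},\ldots,\bar b_{j_m})=\xi^w(v).
\end{equation}
\end{thm}

\begin{proof}
We work in $W_{n+N}$ and start from the sequence $(0^n,p)$, which has $n$ zeros
in front. By (\ref{eq:cocycle}), a letter $s_i$ $(i\ge1)$ contributes $h_i(y)$
when it moves a label $y$ to the left past a zero. It also contributes $h_i(y)$
when it moves $\bar y$ to the right past a zero. In $R_n$, the letters with
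$i\ge n$ contribute $1$ whatever they move.

{\it The shift.} Let
$$
c=\prod_{j=1}^N(s_{n+j-1}\cdots s_{j+1}s_j)=[n+1,\ldots,n+N,1,\ldots,n].
$$
The $j$-th bracket moves $p_j$ past the $n$ zeros to position $j$. Hence
\begin{equation}\label{eq:shift}
(0^n,p)\,c=(p,0^n),\qquad R_n\big((0^n,p),c\big)=A(p).
\end{equation}

{\it A sign change.} For $k>n$ let
$$
\tau_k=\begin{cases}
s_{k-1}\cdots s_1\,s_0\,s_1\cdots s_{k-1}&(B,C)\\
s_{k-1}\cdots s_2\,s_1s_{\hat1}\,s_2\cdots s_{k-1}&(D).
\end{cases}
$$
This element changes the sign of $k$, and in type $D$ also that of $1$. Apply
the word $\tau_{n+j}$ to $(0^n,p)$ and put $y=p_j$. The label $y$ travels to the
left, turns around by
$$
(y,\ldots)\xrightarrow{s_0}(\bar y,\ldots)\qquad\text{or}\qquad
(y,0,\ldots)\xrightarrow{s_{\hat1}}(0,\bar y,\ldots),
$$
and travels back as $\bar y$. The turn contributes $h_0(y)$, $h_0(y\oplus y)$ or
$h_{\hat1}(y)$. In the first $n$ positions the label passes only zeros. So
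$\tau_{n+j}$ replaces $p_j$ with $\bar p_j$, leaves the other entries as they
were, and
\begin{equation}\label{eq:sign}
R_n\big((0^n,p),\tau_{n+j}\big)=F(p_j).
\end{equation}

{\it The identity.} The element $cvc^{-1}$ fixes $1,\ldots,n$ and acts on
$n+1,\ldots,n+N$ as $v$ acts on $1,\ldots,N$. Separating its signs, we get
\begin{equation}\label{eq:key}
c\,v=\tau_{n+j_1}\cdots\tau_{n+j_m}\,\sigma\,c,\qquad
\sigma\in\langle s_{n+1},\ldots,s_{n+N-1}\rangle .
\end{equation}
In type $D$ the extra sign changes of $1$ cancel, since $m$ is even. Now apply
$R_n((0^n,p),\,\cdot\,)$ to (\ref{eq:key}) and expand by (\ref{eq:cocycle}). On
the left, $v$ has a word in $W_N$ and does not meet the trailing zeros of
$(p,0^n)$. On the right, $\sigma$ contributes $1$, and the last factor $c$
starts from $(0^n,p)cvc^{-1}=(0^n,pv)$. By (\ref{eq:shift}) and (\ref{eq:sign}),
$$
A(p)\,R_n(p,v)=F(p_{j_1})\cdots F(p_{j_m})\,A(pv).
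$$
For (\ref{eq:loc}), choose $n$ with $w\in W_n$, put $p=\bar b$ and take the
coefficient of $u_w$.
\end{proof}

\begin{exam}
In type $B$ take $n=N=2$ and $v=s_1s_0=[-2,1]$. Then $pv=(\bar p_2,p_1)$, and
the theorem reads
$$
h_1(p_2\ominus p_1)\,h_0(p_2)
=h_1(p_1)^{-1}\cdot h_1(p_2)h_0(p_2)h_1(p_2)\cdot h_1(\bar p_2).
$$
\end{exam}

\begin{rem}
The left side of (\ref{eq:loc}) is the algebraic localization
$\Phi^X(\G_w)(v)$ of \cite{KN}, so we have proved \cite[Theorem 2]{KN}. The left
recurrence stated there is the coefficient of $u_w$ in
$R(t,s_iv)=h_i(\gamma_i(t))R(ts_i,v)$. For type $A$ the same proof applies with
$G=GL_N$ and $m=0$.
\end{rem}

\subsection{Supersymmetry and divided differences}

One fixed point already determines the polynomials. Let $m$ be even, put
$N=2n+m$, and take
\begin{align*}
q&=(\bar b_1,\ldots,\bar b_n,\ a_1,\ldots,a_n,\ x_1,\ldots,x_m),\\
z&=[n+1,\ldots,2n,\ 1,\ldots,n,\ -(2n+1),\ldots,-(2n+m)]\in W_N .
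\end{align*}
The sequence $qz$ begins with $a_1,\ldots,a_n$, and the labels $q_j$ with
$j\in J(z)$ are $x_1,\ldots,x_m$. Theorem \ref{thm:loc} therefore says
\begin{equation}\label{eq:generic}
G_n(a,b;x_1,\ldots,x_m)=R_n(q,z).
\end{equation}
Restricting to even $m$ loses nothing, because we can set $x_m=0$.

\begin{prop}\label{prop:dd}
The polynomials $\G_w$ are $\beta$-supersymmetric in $x$, and they satisfy
Theorem \ref{thm:main} $(1)$.
\end{prop}

\begin{proof}
The order of $J(z)$ in Theorem \ref{thm:loc} is arbitrary, so
(\ref{eq:generic}) is symmetric in $x$. The product $F(y)$ reads the same
backwards (in type $D$ the factors $h_1$ and $h_{\hat1}$ commute). Hence
$F(y)F(\bar y)=1$, which is the cancellation property.

Choose $n$ with $w,s_i\in W_n$. The sequence $qzs_i$ begins with
$(a_1,\ldots,a_n)s_i$. The set $J(zs_i)$ equals $J(z)$ for $i\ge1$. It has the
extra element $n+1$ for $i=0$, and the extra elements $n+1,n+2$ for $i=\hat1$.
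These carry the labels $a_1$ and $a_1,a_2$, exactly as in the definition of
$s_i^{(a)}$. Theorem \ref{thm:loc}, (\ref{eq:cocycle}) and (\ref{eq:generic})
now give
$$
s_i^{(a)}G_n=R_n(q,zs_i)=G_n\,h_i(\gamma_i(a)).
$$
Thus $\pi_i^{(a)}G_n=G_n(u_i-\beta)$, which by (\ref{eq:mult}) is the formula
for $\pi_i^{(a)}\G_w$.

The anti-automorphism fixing each $u_i$ sends $u_w$ to $u_{w^{-1}}$, and it
sends $G_n(a,b;x_1,\ldots,x_m)$ to $G_n(b,a;x_m,\ldots,x_1)$. So
$\G_w(a,b;x)=\G_{w^{-1}}(b,a;x)$, and the formula for $\pi_i^{(b)}\G_w$ follows.
\end{proof}

\subsection{Structure constants}

By (\ref{eq:generic}), a relation among Schubert classes restricts at $z$ to a
relation among polynomials. It only remains to let the rank grow.

\begin{prop}\label{prop:lr}
The polynomials $\G_w$ satisfy Theorem \ref{thm:main} $(2)$.
\end{prop}

\begin{proof}
Identify $t_j=\bar b_j$. Lemma \ref{lem:word} for a reduced word of $y\in W$
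shows that $\xi^w(y)$ has order at least $\ell(w)$ and vanishes unless $w\le y$.
It also shows that $\xi^y(y)$ is nonzero modulo $\beta$, where it becomes a
product of roots.

{\it The coefficients.} Let $v,v'\in W_k$ and $N\ge k$. Using (K1), let $c^w$ be
$(-\beta)^{\ell(w)-\ell(v)-\ell(v')}$ times the coefficient of $\cO^w$ in
$\cO^v\cO^{v'}$. Then $c^w\in\Lambda_N[\beta^{-1}]$ and
\begin{equation}\label{eq:prod}
\xi^v(y)\,\xi^{v'}(y)=\sum_{w\le y}c^w\,\xi^w(y)\qquad(y\in W_N).
\end{equation}
This triangular system determines the $c^w$, so they do not depend on $N$.
Solving it introduces only the denominators $\xi^y(y)$, which are not divisible
by the prime element $\beta$ of $\Lambda_N$. Hence $c^w\in\Lambda_N$ whenever
$v,v',w\in W_N$.

{\it Finiteness.} For $i\ge k$, (K2) shows that $\cO^v$ and $\cO^{v'}$ are
pulled back from $G/P_i$. So is their product, which is therefore fixed by
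$D_i$. By (K2) again, if $c^w\ne0$ then no reduced word of $w$ ends in a letter
$s_i$ with $i\ge k$. If such a word contains $s_j$ with $j\ge k$, it must then
contain all of $s_k,\ldots,s_j$. Otherwise the letters above a missing one could
be commuted to the end. Hence $w\in W_{k+\ell(w)}$.

{\it The expansion.} Fix $d\ge0$ and an even $m$, and put $n=k+d$. Take $y=z$ in
(\ref{eq:prod}) and substitute $q$ for $t$. The terms with $\ell(w)>d$ have
order greater than $d$. In every other nonzero term $w\in W_n$. There
$c^w\in\Lambda_n$ is not changed by the substitution, and $\xi^w(z)$ becomes
$\G_w(a,b;x_1,\ldots,x_m)$ by (\ref{eq:generic}). The left side likewise becomes
$\G_v\G_{v'}$. So $\G_v\G_{v'}=\sum_wc^w\G_w$ holds up to degree $d$ in
$a,b,x_1,\ldots,x_m$, for all $d$ and $m$.

{\it Uniqueness.} Suppose $\sum_wf_w\G_w=0$ is the difference of two distinct
expansions, and let $y$ have minimal length with $f_y\ne0$. The substitution
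(\ref{eq:loc}) at $y$ gives $f_y\,\xi^y(y)=0$, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Grassmannian elements}

The fixed point $z$ also gives \cite[Proposition 5]{KN}. Let $w$ be
Grassmannian, that is, $w(1)<w(2)<\cdots$. Let $\lambda$ be the strict partition
whose parts are the elements of $J(w)$, each lowered by $1$ in type $D$. Write
$GX_\lambda(x|b)$ for the function $GP_\lambda(x|0,b)$, $GQ_\lambda(x|b)$ or
$GP_\lambda(x|b)$ of \cite{IN}, in type $B$, $C$ or $D$ respectively. Ikeda and
Naruse proved that it represents the Schubert class of the maximal isotropic
Grassmannian whose pull-back is $\cO^w$ \cite[Theorems 7.1 and 8.3]{IN}. In our
notation, with $t_j=\bar b_j$, their result is
\begin{equation}\label{eq:IN}
GX_\lambda(\bar b_{j_1},\ldots,\bar b_{j_m},0,\ldots|\,b)=\xi^w(v),\qquad
J(v)=\{j_1,\ldots,j_m\}.
\end{equation}

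\begin{cor}
For Grassmannian $w$ we have $\G_w(a,b;x)=GX_\lambda(x|b)$.
\end{cor}

\begin{proof}
Choose $n$ so that $w\in W_n$ and $GX_\lambda(x|b)$ involves no $b_j$ with
$j>n$. Take $v=z$ in (\ref{eq:IN}), substitute $q$ for $t$, and compare with
(\ref{eq:generic}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJS} H. H. Andersen, J. C. Jantzen and W. Soergel,
Representations of quantum groups at a $p$-th root of unity and of semisimple
groups in characteristic $p$: independence of $p$, Ast\'erisque 220 (1994).

\bibitem{BGG} I. N. Bernstein, I. M. Gelfand and S. I. Gelfand,
Schubert cells and cohomology of the spaces $G/P$,
Russian Math. Surveys 28 (1973), no. 3, 1--26.

\bibitem{Bi} S. Billey, Kostant polynomials and the cohomology ring for $G/B$,
Duke Math. J. 96 (1999), 205--224.

\bibitem{BH} S. Billey and M. Haiman, Schubert polynomials for the classical
groups, J. Amer. Math. Soc. 8 (1995), 443--482.

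\bibitem{BR} A. S. Buch and R. Rim\'anyi, Specializations of Grothendieck
polynomials, C. R. Math. Acad. Sci. Paris 339 (2004), 1--4; arXiv:math/0308103.

\bibitem{D} M. Demazure, D\'esingularisation des vari\'et\'es de Schubert
g\'en\'eralis\'ees, Ann. Sci. \'Ecole Norm. Sup. (4) 7 (1974), 53--88.

\bibitem{FG} N. J. Y. Fan and P. L. Guo, A note on specializations of
Grothendieck polynomials, arXiv:1811.11596.

\bibitem{FK1} S. Fomin and A. N. Kirillov, Grothendieck polynomials and the
Yang--Baxter equation, Proc. 6th Conf. on Formal Power Series and Algebraic
Combinatorics, DIMACS, 1994.

\bibitem{FK2} S. Fomin and A. N. Kirillov, Combinatorial $B_n$-analogues of
Schubert polynomials, Trans. Amer. Math. Soc. 348 (1996), 3591--3620.

\bibitem{FS} S. Fomin and R. Stanley, Schubert polynomials and the nilCoxeter
algebra, Adv. Math. 103 (1994), 196--207.

\bibitem{GK} R. Goldin and A. Knutson, Schubert structure operators and
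$K_T(G/B)$, arXiv:1909.05283.

\bibitem{Gr} W. Graham, Equivariant $K$-theory and Schubert varieties,
preprint, 2002.

\bibitem{IMN} T. Ikeda, L. Mihalcea and H. Naruse, Double Schubert polynomials
for the classical groups, Adv. Math. 226 (2011), 840--886.

\bibitem{IN} T. Ikeda and H. Naruse, $K$-theoretic analogues of factorial Schur
$P$- and $Q$-functions, Adv. Math. 243 (2013), 22--66.

\bibitem{Ki} A. N. Kirillov, On double Schubert and Grothendieck polynomials for
classical groups, arXiv:1504.01469.

\bibitem{KN} A. N. Kirillov and H. Naruse, Construction of double Grothendieck
polynomials of classical types using IdCoxeter algebras,
Tokyo J. Math. 39 (2017), 695--728; arXiv:1504.08089.

\bibitem{KK} B. Kostant and S. Kumar, $T$-equivariant $K$-theory of generalized
flag varieties, J. Differential Geom. 32 (1990), 549--603.

\bibitem{LSS} T. Lam, A. Schilling and M. Shimozono, $K$-theory Schubert
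calculus of the affine Grassmannian, Compos. Math. 146 (2010), 811--852.

\bibitem{LS} A. Lascoux and M.-P. Sch\"utzenberger, Polyn\^omes de Schubert,
C. R. Acad. Sci. Paris S\'er. I Math. 294 (1982), 447--450.

\bibitem{M} E. Marberg, Classical double Grothendieck transitions,
arXiv:2512.19045.

\bibitem{T} H. Tamvakis, Tableau formulas for skew Grothendieck polynomials,
arXiv:2207.02905.

\bibitem{W} M. Willems, $K$-th\'eorie \'equivariante des tours de Bott.
Application \`a la structure multiplicative de la $K$-th\'eorie \'equivariante
des vari\'et\'es de drapeaux, Duke Math. J. 132 (2006), 271--309.

\end{thebibliography}

\end{document}
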